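\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{{\sf PPAD}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{The Complexity of Bargaining in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the \emph{network bargaining} model of Chakraborty and
  Kearns. Every edge of a graph is a deal, players have concave
  utility for their total earnings, and in equilibrium each deal is
  split according to a two-party bargaining solution, given the
  outcome of all other deals. Equilibria always exist. In 2009,
  Chakraborty, Kearns, and Khanna gave an FPTAS for bipartite graphs,
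  leaving the case of general graphs open. We show that this case is
  \PPAD-complete, for the Nash as well as for the proportional
  bargaining solution. Hardness holds for a constant approximation
  error and graphs of bounded degree, even if all deals have the same
  value and all players share one fixed, smooth utility function. With
  three utility functions it holds for maximum degree 3, which is best
  possible. On the positive side, we prove that under moderate risk
  aversion every graph has a unique equilibrium, and renegotiation
  converges to it quickly.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many markets consist of bilateral negotiations that depend on each
other. A firm that has already secured good terms with some partners
has less to fear from a breakdown with the next one, and it can hold
out for more. A standard way to model this is to apply a two-party
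bargaining solution to each relationship while keeping the other
agreements fixed. For Nash's solution the approach goes back to Horn
and Wolinsky~\cite{HW88}, and under the name \emph{Nash-in-Nash} it is
widely used in industrial organization~\cite{CGL19}.

Chakraborty and Kearns~\cite{CK08} introduced a particularly simple
model of this kind to study how the position of a player in a social
network affects his earnings. Deals interact only through diminishing
marginal utility. Existence of equilibrium follows from a fixed point
theorem, which gives no efficient algorithm. Approximation schemes are
known for trees of bounded degree~\cite{CK08} and for bipartite
graphs~\cite{CKK09}. Can an equilibrium be approximated efficiently in
an arbitrary network? Does it help if all players and all deals are
alike, so that only the network matters? For which utility functions
does the model make a unique prediction? We answer the first two
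questions negatively, unless \PPAD{} is tractable, and we give
sufficient conditions for the third. We first define the model.

\subsection{Network Bargaining Games}
\label{sec:model}

We are given a simple undirected graph $G=(V,E)$ with $n$ nodes. Nodes
are \emph{players}, and every edge is a \emph{deal} of value 1. A
\emph{state} $x$ assigns to each edge $e=(u,v)$ two \emph{shares}
$x_{u,e},x_{v,e}\ge 0$ that sum to 1. The \emph{wealth} $W_u$ of player
$u$ is the sum of his shares, and his \emph{outside wealth} on edge $e$
is $\alpha_{u,e}=W_u-x_{u,e}$. Player $u$ has a continuous and concave
\emph{utility function} $U_u:\R_{\ge0}\to\R$. We assume that it is
twice continuously differentiable on $\R_{>0}$ with $U_u'>0$. As an
intermediate step we will also use increasing piecewise linear
functions.

For a player with utility $U$, outside wealth $\alpha$ and share $x$,
let
\[
  P(\alpha,x)=U(\alpha+x)-U(\alpha)
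  \qquad\text{and}\qquad
  N(\alpha,x)=\frac{P(\alpha,x)}{U'(\alpha+x)}\enspace.
\]
We call $P$ his \emph{gain} from the deal. Both functions increase
continuously and strictly from 0 as $x$ grows. Consider an edge whose
endpoints $u$ and $v$ have outside wealth $\alpha$ and $\beta$. The
\emph{proportional bargaining solution} (PBS)~\cite{Kalai77} gives $u$
the unique share $x\in(0,1)$ with $P_u(\alpha,x)=P_v(\beta,1-x)$. The
\emph{Nash bargaining solution} (NBS)~\cite{Nash50} maximizes the
product of the two gains. By the first-order condition, it gives $u$
the unique share with $N_u(\alpha,x)=N_v(\beta,1-x)$. The quantity $N$
is known as the fear of ruin~\cite{AK77}.

Fix one of the two rules. To \emph{renegotiate} an edge means to
replace its shares by the bargaining solution for the current outside
wealths. A state is an \emph{$\e$-equilibrium} if no renegotiation
would change a share by more than $\e$. For $\e=0$ it is an
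\emph{equilibrium}. A \emph{round} is any sequence of renegotiations in
which every edge occurs at least once.

We denote by $A(w)=-U''(w)/U'(w)$ and $R(w)=wA(w)$ the \emph{absolute}
and \emph{relative risk aversion}. A game is \emph{monotone} if more
outside wealth never lowers the share that a player obtains in a
renegotiation. Under the PBS every game is monotone, since $P$ is
nonincreasing in $\alpha$. Under the NBS a game is monotone if all
players have nonincreasing $A$, because then
\[
  N(\alpha,x)=\int_0^x \exp\Big(\int_s^x A(\alpha+t)\,dt\Big)\,ds
\]
is nonincreasing in $\alpha$.

\subsection{Results and Contribution}
\label{sec:results}

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c||l|}
  \hline
  Utility functions & Rule & Max.\ degree & Finding an $\e$-equilibrium\\
  \hline\hline
  One fixed function & NBS, PBS & 8 & \PPAD-complete\\
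  \hline
  Three fixed functions & NBS, PBS & 3 & \PPAD-complete\\
  \hline
  $R\le r<2$ (*) & NBS & any & $O(\log(1/\e))$ rounds\\
  \hline
  Common, $R\le 1/2$ & PBS & any & $O(n\log(n/\e))$ rounds\\
  \hline
  $\log(1+w)$ & PBS & any & convex program\\
  \hline
\end{tabular}
\caption{\label{tab:results} Overview of our results. Hardness holds
  for constant $\e$ and monotone games. In the last three rows the
  equilibrium is unique. (*) For a fixed finite set of functions with
  nonincreasing $A$ and nondecreasing $R$.}
\end{center}
\end{table}

In Section~\ref{sec:hard} we prove our main result. For each of the two
rules there is a single utility function for which finding an
$\e$-equilibrium is \PPAD-complete, where $\e$ is a constant
(Theorem~\ref{thm:main}). The input is nothing but an unweighted graph
of bounded degree. Our games are monotone, which is the property that
drives the FPTAS of~\cite{CKK09}. Thus, once odd cycles are allowed,
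not even a PTAS is possible unless \PPAD{} is tractable. With three
utility functions the problem is hard for maximum degree 3, whereas it
is easy for maximum degree 2 (Corollary~\ref{cor:degree}).

A reduction faces two obstacles. First, a deal transmits influence in
both directions, while a circuit needs wires that work in one
direction. Second, amplifying a signal requires strong wealth effects.
These tend to create spurious equilibria, in which a player is poor
only because being poor makes him a weak bargainer. We obtain directed
wires from players with one tiny and one large share. We obtain
amplification from players for whom the feedback from wealth to
earnings has slope 1, which is the boundary at which spurious
equilibria appear. The construction is carried out for the PBS. We then
show that the NBS for a suitably transformed utility function
simulates the PBS to any accuracy (Lemma~\ref{lem:transfer}).

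The hard utility functions are tailored to the reduction. In
Section~\ref{sec:easy} we show that familiar ones behave much better.
We give conditions on risk aversion under which the equilibrium is
unique and can be approximated efficiently on every graph
(Theorems~\ref{thm:nash}, \ref{thm:prop} and~\ref{thm:log}). They cover
$\sqrt{w}$ and $\log(1+w)$ under both rules, and all powers $w^p$ with
$0<p\le 1$ under the NBS.

\subsection{Related Work}
\label{sec:related}

The work closest to ours is that of Chakraborty, Kearns, and
Khanna~\cite{CKK09}. In addition to the FPTAS for bipartite graphs,
they show that equilibria need not be unique, give conditions for
uniqueness on regular graphs, and examine further networks by
simulation. Chakraborty et al.~\cite{CJKT10} compare theories of
networked bargaining with laboratory experiments. We are not aware of
an earlier hardness result for this model, or of an efficient algorithm
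for general graphs.

A different line of research concerns exchange networks, in which a
player can close only a limited number of deals and derives his power
from the threat of switching partners. Kleinberg and Tardos~\cite{KT08}
compute balanced outcomes of such networks in polynomial time. Natural
dynamics and unequal bargaining powers are treated
in~\cite{BBCKM15,Kanoria10}. These results rest on matching duality,
which has no evident counterpart when all deals are closed and
utilities are nonlinear.

The class \PPAD{} is due to Papadimitriou~\cite{Papa94}, and
Rubinstein~\cite{Rubinstein18} developed techniques for proving
hardness with constant error. We reduce from the \textsc{Pure-Circuit}
problem of Deligkas et al.~\cite{DFHM22}. The threshold circuits that
we use on the way are a minor variant of the threshold games of
Papadimitriou and Peng~\cite{PP21}, and we claim no novelty for that
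step. Recent \PPAD-hardness results for other network markets concern
Bertrand~\cite{HS26} and Cournot competition~\cite{HM26}.

\section{General Concave Utility Functions}
\label{sec:hard}

Our goal in this section is the following result.

\begin{theorem}
  \label{thm:main}
  For each of the rules NBS and PBS there are a constant $\e>0$ and a
  smooth, increasing, strictly concave function $U$ for which the
  following problem is \PPAD-complete. Given a graph of maximum degree
  8 in which all players have utility $U$, find an $\e$-equilibrium.
  All these games are monotone.
\end{theorem}

We first fix a convenient type of circuit. Then we simulate such
circuits under the PBS with a piecewise linear utility function.
Finally, we pass to smooth functions and to the NBS.

\subsection{Threshold Circuits}
\label{sec:circuits}

An instance of \textsc{Pure-Circuit} consists of nodes and gates, where
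every node is the output of exactly one gate and cycles are allowed. A
solution assigns a value in $\{0,1,\bot\}$ to each node such that all
gates are satisfied. There are two types of gates.
\begin{itemize}
\item A {\sf NOR} gate has two inputs and one output. The output must
  be 1 if both inputs are 0, and it must be 0 if some input is 1.
\item A {\sf PURIFY} gate has one input and two outputs. At least one
  output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both
  outputs must be equal to it.
\end{itemize}
Finding a solution is \PPAD-complete~\cite{DFHM22}.

\begin{definition}
  \label{def:circuit}
  A \emph{threshold circuit} is a set of gates. Each gate $g$ has a
  threshold $\tau_g\in\{1/3,2/3\}$ and two input slots. Each slot
  holds a gate or the symbol $\top$. The \emph{fan-out} of a gate is
  the number of slots that hold it. Let $\eta=1/20$, and call a number
  \emph{low} if it is within $\eta$ of 0 and \emph{high} if it is
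  within $\eta$ of 1. A \emph{solution} assigns values
  $y_g\in[-\eta,1+\eta]$ to the gates such that
  \begin{itemize}
  \item $y_g$ is low if an input of $g$ is $\top$, or if the input
    values sum to at least $\tau_g+\eta$, and
  \item $y_g$ is high if no input is $\top$ and the input values sum
    to at most $\tau_g-\eta$.
  \end{itemize}
\end{definition}

\begin{lemma}
  \label{lem:circuit}
  It is \PPAD-hard to solve threshold circuits, even if
  (a) all thresholds are $2/3$ and the fan-out is at most 3, or
  (b) both thresholds may occur and the fan-out is at most 2.
\end{lemma}

\begin{proof}
  A \emph{zero gate} has inputs $(\top,\top)$ and threshold $2/3$, so
  it is always low. Let ${\sf NOT}(g)$ be a gate with threshold $2/3$
  whose inputs are $g$ and a new zero gate. We need a second inverter
  ${\sf NOT}'(g)$. In case (a) it has threshold $2/3$ and inputs
  $(g,g)$. In case (b) it has threshold $1/3$, and its inputs are $g$
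  and a new zero gate. Both inverters map low values to high ones and
  high values to low ones. Moreover, ${\sf NOT}(g)$ is low or high
  unless $|y_g-2/3|<2\eta$, and ${\sf NOT}'(g)$ is low or high unless
  $|y_g-1/3|<2\eta$. These two exceptions exclude each other.

  We replace a {\sf NOR} gate by a gate with threshold $2/3$. We
  replace a {\sf PURIFY} gate with input $g$ by the outputs
  ${\sf NOT}({\sf NOT}(g))$ and ${\sf NOT}({\sf NOT}'(g))$. To bound
  the fan-out, call ${\sf NOT}({\sf NOT}(g))$ a \emph{copy} of $g$. For
  the gate $g_0$ that represents an original node, we add a chain in
  which $g_{i+1}$ is a copy of $g_i$. The $i$-th original gate that
  reads this node is connected to a separate copy of $g_i$. Then every
  gate has fan-out at most 2, except that the input of a {\sf PURIFY}
  gate has fan-out 3 in case~(a).

  Given a solution, assign 0 to an original node if its gate $g_0$ is
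  low, 1 if it is high, and $\bot$ otherwise. Copies preserve low and
  high values, so all constraints triggered by an input in $\{0,1\}$
  are met. In addition, one output of each {\sf PURIFY} gate is low or
  high, whatever its input is.
\end{proof}

\subsection{Proportional Bargaining}
\label{sec:reduction}

Consider a circuit as in Lemma~\ref{lem:circuit}(a). We set $d=8$ and
$\tau=2/3$.

\paragraph{The Graph}
For each gate $g$ we introduce two adjacent players, the
\emph{comparator} $c_g$ and the \emph{hub} $h_g$. The hub has $d-1$
further neighbors of degree 2, which we call the \emph{wires} of $g$.
The comparator has one further edge for each input slot of $g$. If the
slot holds a gate $f$, this edge leads to a wire of $f$, and different
slots use different wires. If the slot holds $\top$, it leads to a new
leaf. Finally, we attach a new leaf to every wire that is not used by a
slot. Hubs have degree $d$, all other players have degree at most 3,
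and no two hubs are adjacent.

\paragraph{The Utility Function}
Let $\delta>0$ be a small rational constant, and let
\[
  \sigma=\delta^2,\qquad
  \theta=\sigma+\Big(d-\frac12\Big)\sigma^2,\qquad
  \kappa=1+\sigma+\frac{\tau\delta^3}{2}\enspace.
\]
Every player has the concave piecewise linear utility function $Z$ with
$Z(0)=0$ and the following slopes.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|}
  \hline
  Wealth & $[0,\theta]$ & $[\theta,\kappa]$ & $[\kappa,3]$
         & $[3,d-\frac12]$ & $[d-\frac12,\infty)$\\
  \hline
  Slope & $1+1/\delta$ & $1$ & $1/2$ & $3\sigma/2$ & $\sigma/2$\\
  \hline
\end{tabular}
\end{center}

Let us describe informally how a gate works. The hub is so rich that he
takes almost all of each of his deals. He leaves the comparator a share
$z_g$ between about $\sigma$ and $2\sigma$, and we read off the value
of the gate as
\[
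  y_g = 2-z_g/\sigma\enspace.
\]
A smaller $z_g$ makes the hub slightly richer, so that he pushes the
shares of his wires below $\theta$. This weakens each wire in his other
deal. There is no influence in the opposite direction, because the
other share of a wire is far from all breakpoints of $Z$. A comparator
who faces weak wires crosses the breakpoint $\kappa$. This halves his
marginal utility and doubles the share that he obtains from his own
hub.

\begin{lemma}
  \label{lem:simulation}
  If $\delta$ is a sufficiently small constant, then in every
  $\delta^7$-equilibrium under the PBS the values $y_g$ form a solution
  of the circuit.
\end{lemma}

\begin{proof}
  All constants hidden in $O(\cdot)$ are independent of $\delta$ and of
  the circuit. The slopes of $Z$ are at most $2/\delta$. Hence, on
  every edge the two gains differ by at most $4\delta^6=4\sigma^3$. We
  will use two crude bounds on the gain of a player with share $x$.
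  Since $\theta/\delta=O(\delta)$, the gain is at most $x+O(\delta)$.
  If the player is not a hub, his wealth is at most 3, and the gain is
  at least $x/2$. Together, these bounds show that every player has a
  share of at least $1/3-O(\delta)$ in a deal with a non-hub. In
  particular,
  \begin{equation}
    \label{eq:middle}
    \text{both shares on an edge between two non-hubs lie in } [0.3,0.7].
  \end{equation}

  \emph{Hubs.} A hub has eight deals, all with non-hubs. So on each of
  them his outside wealth is at least $7/3-O(\delta)>\kappa$. His gain
  from a share $x$ is therefore at most $x/2$, which shows that all his
  shares are at least $1/2-O(\delta)$. Then his outside wealth exceeds
  3 on each edge, and his gains are at most $3\sigma/2$. It follows
  that each of his neighbors has a share of $O(\sigma)$ in their deal.

  Let $S=O(\sigma)$ be the sum of these $d$ shares, and consider a
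  neighbor with share $t$. The hub has wealth $d-S$, and his outside
  wealth on this edge is $d-1-S+t$. His gain equals
  \begin{equation}
    \label{eq:hub}
    \frac{3\sigma}{2}\Big(\frac12+S-t\Big)
    +\frac{\sigma}{2}\Big(\frac12-S\Big)
    =\sigma\Big(1+S-\frac{3t}{2}\Big)\enspace,
  \end{equation}
  which is $\sigma+O(\sigma^2)$.

  \emph{The range of $y_g$.} Let $W$ be the wealth of $c_g$, let
  $\omega=\max\{W-\kappa,0\}$, and write $z=z_g$.
  By~\eqref{eq:middle}, the outside wealth of $c_g$ on the edge to
  $h_g$ exceeds $\theta$. Comparing his gain with~\eqref{eq:hub} gives
  \begin{equation}
    \label{eq:z}
    z-\tfrac12\min\{\omega,z\}=\sigma+O(\sigma^2)\enspace.
  \end{equation}
  The left-hand side lies between $z/2$ and $z$. Hence
  $-O(\sigma)\le y_g\le 1+O(\sigma)$. Moreover,
  \begin{equation}
    \label{eq:cases}
    \omega=0 \ \Rightarrow\ y_g=1+O(\sigma)
    \qquad\text{and}\qquad
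    \omega\ge z\ \Rightarrow\ y_g=O(\sigma)\enspace.
  \end{equation}

  \emph{Wires and leaves.} Consider a wire of $g$ with share
  $a=O(\sigma)$ on the edge to $h_g$ and share $b\in[0.3,0.7]$ on his
  other edge. As $[b,b+a]\subseteq[\theta,\kappa]$, his gain on the
  first edge is exactly $a$. By~\eqref{eq:hub},
  \[
    a=\sigma\Big(1+S-\frac{3a}{2}\Big)+O(\sigma^3)\enspace.
  \]
  This yields $a=\sigma+O(\sigma^2)$ for all wires of $g$, and thus
  $S=z_g+(d-1)\sigma+O(\sigma^2)$. Substituting both estimates into the
  right-hand side, we obtain
  \[
    a=\sigma+\sigma z_g+\Big(d-\frac52\Big)\sigma^2+O(\sigma^3)
     =\theta-\sigma^2y_g+O(\sigma^3)\enspace.
  \]
  The gain of the wire on his other edge is $Z(a+b)-Z(a)=b+\psi$, where
  \begin{equation}
    \label{eq:psi}
    \psi=\frac{\max\{\theta-a,0\}}{\delta}=\delta^3y_g+O(\delta^5)\enspace.
  \end{equation}
  Here we used $y_g\ge-O(\sigma)$. A leaf with share $b$ also has gain
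  $b+\psi$, but with $\psi=\theta/\delta\ge\delta$.

  \emph{Comparators.} Let $x_1$ and $x_2$ be the shares of $c_g$ on his
  two input edges, and let $\psi_1,\psi_2\ge0$ be the terms just
  defined for the corresponding neighbors. By~\eqref{eq:middle}, his
  outside wealth on each input edge lies in $[\theta,\kappa]$. So his
  gain on input edge $i$ is $x_i-\omega/2$, while that of his neighbor
  is $1-x_i+\psi_i$. Therefore,
  \[
    x_i=\frac12+\frac{\psi_i}{2}+\frac{\omega}{4}+O(\sigma^3)\enspace.
  \]
  We insert this and~\eqref{eq:z} into $W=x_1+x_2+z$ and use the
  definition of $\kappa$. The result is
  \begin{equation}
    \label{eq:switch}
    (W-\kappa)-\frac{\omega+\min\{\omega,z\}}{2}
    =\frac{\psi_1+\psi_2-\tau\delta^3}{2}+O(\delta^4)\enspace.
  \end{equation}
  The left-hand side is negative if $W<\kappa$, zero if
  $\kappa\le W\le\kappa+z$, and positive if $W>\kappa+z$.

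  Suppose that an input of $g$ is $\top$, or that the input values sum
  to at least $\tau+\eta$. By~\eqref{eq:psi} and the bound for leaves,
  the right-hand side of~\eqref{eq:switch} is at least
  $\eta\delta^3/2-O(\delta^4)>0$. Then $\omega>z$, and $y_g$ is low
  by~\eqref{eq:cases}. If no input is $\top$ and the input values sum
  to at most $\tau-\eta$, the right-hand side is negative. Then
  $\omega=0$, and $y_g$ is high.
\end{proof}

\subsection{Smooth Functions and Nash Bargaining}
\label{sec:transfer}

The next lemma transfers the construction to smooth functions and to
the NBS, without any change to the graph.

\begin{lemma}
  \label{lem:transfer}
  Let $Z_1,\ldots,Z_k$ be concave, piecewise linear and not linear,
  with finitely many pieces and all slopes in $[m,M]$, where $m>0$. For
  every $\zeta>0$ there are smooth, increasing, strictly concave
  functions $U_i$ and $\widetilde U_i$ with the following property. For
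  all $i,j$ and all outside wealths, the PBS for $(U_i,U_j)$ and the
  NBS for $(\widetilde U_i,\widetilde U_j)$ are both within $\zeta$ of
  the PBS for $(Z_i,Z_j)$. Each $\widetilde U_i$ has decreasing
  absolute risk aversion.
\end{lemma}

\begin{proof}
  For utilities with slopes at least $m$, the difference
  $P_u(\alpha,x)-P_v(\beta,1-x)$ grows in $x$ at a rate of at least
  $2m$. Thus, a split at which the gains differ by at most $\gamma$ is
  within $\gamma/(2m)$ of the PBS.

  Up to a constant, each $Z_i$ is an increasing linear function plus a
  positive combination of terms $\min\{w,t\}$. To obtain $U_i$, replace
  each such term by $-\frac1L\log(e^{-Lw}+e^{-Lt})$ and normalize to
  $U_i(0)=0$. This function is smooth and strictly concave, and its
  slopes lie in $[m,M]$. All gains change by $O(1/L)$, uniformly in
  the arguments. For large $L$ the PBS therefore moves by at most
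  $\zeta/2$.

  For a large constant $K$ we now define
  \[
    \widetilde U_i(w)=\int_0^w e^{-KU_i(s)}\,ds\enspace.
  \]
  Its absolute risk aversion is $KU_i'$, which is positive and
  decreasing. Let $P$ denote the gain with respect to $U_i$, and let
  $\widetilde N$ denote the function $N$ for $\widetilde U_i$. The
  substitution $t=U_i(\alpha+x)-U_i(s)$ gives
  \[
    \widetilde N(\alpha,x)
    =\int_\alpha^{\alpha+x}e^{K(U_i(\alpha+x)-U_i(s))}\,ds
    \ \in\
    \left[\frac{e^{KP(\alpha,x)}-1}{KM},\
          \frac{e^{KP(\alpha,x)}-1}{Km}\right].
  \]
  At the NBS we have $\widetilde N_u=\widetilde N_v$, and so
  $e^{KP_u}-1\le (M/m)(e^{KP_v}-1)$. This implies
  $e^{KP_u}\le(M/m)e^{KP_v}$. By symmetry, $|P_u-P_v|\le\log(M/m)/K$.
  For large $K$ this split is within $\zeta/2$ of the PBS for
  $(U_i,U_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\delta$ as in Lemma~\ref{lem:simulation}, let $\e=\delta^7/2$,
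  and apply Lemma~\ref{lem:transfer} to $Z$ with $\zeta=\e$. We use the
  first resulting function for the PBS and the second for the NBS. In
  both cases the game is monotone, and each of its $\e$-equilibria is a
  $\delta^7$-equilibrium for $Z$ under the PBS. Hardness follows from
  Lemmas~\ref{lem:circuit}(a) and~\ref{lem:simulation}.

  For membership, observe that the bargaining solution is a fixed
  continuous function of $(\alpha,\beta)\in[0,7]^2$. Approximate it
  within $\e/2$ by a fixed rational piecewise linear function with
  values in $[0,1]$. Applying this function to all edges at once
  defines a Lipschitz map from $[0,1]^E$ to itself that can be
  evaluated in polynomial time. Finding a point that such a map moves
  by at most $\e/2$ in each coordinate is in \PPAD~\cite{Papa94,EY10},
  and any such point is an $\e$-equilibrium.
\end{proof}

The large degree of the hubs serves only to make them rich. We can
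dispense with it if players may differ.

\begin{cor}
  \label{cor:degree}
  Theorem~\ref{thm:main} holds for graphs of maximum degree 3 if each
  player has one of three fixed utility functions. For maximum degree
  2, fixed $\e$ and a fixed finite set of utility functions, an
  $\e$-equilibrium can be found in polynomial time.
\end{cor}

\begin{proof}
  We start from Lemma~\ref{lem:circuit}(b) and use $d=3$ in the graph
  and in the definition of $\theta$. Hubs get the utility function with
  slope $3\sigma/2$ on $[0,5/2]$ and slope $\sigma/2$ afterwards. All
  other players get slopes $1+1/\delta$, $1$ and $1/2$ with breakpoints
  $\theta$ and $\kappa$. Here $\kappa$ is defined with $\tau=\tau_g$
  for the comparator $c_g$, and with $\tau=2/3$ for wires and leaves.
  The gains of a hub are now at most $3\sigma/2$ by definition.
  Establishing this bound was the only use of $d=8$ in the proof of
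  Lemma~\ref{lem:simulation}, and the rest of that proof applies as
  written. We then use Lemma~\ref{lem:transfer} with $k=3$.

  For the second statement, an exact equilibrium exists by Brouwer's
  theorem. By uniform continuity, rounding it to a sufficiently fine
  fixed grid gives an $\e$-equilibrium. The graph consists of paths and
  cycles, and each constraint involves at most three consecutive edges.
  So we can find such a grid point by dynamic programming.
\end{proof}

\section{Utility Functions with Moderate Risk Aversion}
\label{sec:easy}

We now show that renegotiation is a contraction on every graph if risk
aversion is not too large. Since renegotiation produces positive
shares, it suffices to consider states in which all shares are
positive. On these we use Thompson's metric~\cite{Thompson63}
\[
  D(x,x')=\max_{u,e}\,|\log x_{u,e}-\log x'_{u,e}|\enspace,
\]
which is complete. Let $F=P$ for the PBS and $F=N$ for the NBS, and
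define the elasticities
\[
  \lambda=\frac{\partial\log F}{\partial\log x}
  \qquad\text{and}\qquad
  \mu=-\frac{\partial\log F}{\partial\log\alpha}\enspace.
\]
For a leaf the outside wealth is always 0, and we set $\mu=0$.

\begin{lemma}
  \label{lem:contraction}
  Let $\gamma<1$. Suppose that for every edge $(u,v)$, in both
  orientations and for all feasible outside wealths, the bargaining
  solution $x$ satisfies
  \[
    \frac{|\mu_u|+|\mu_v|}{\lambda_u+\lambda_v\,x/(1-x)}\le\gamma\enspace.
  \]
  Then there is a unique equilibrium $x^*$, and every round multiplies
  the distance to $x^*$ by at most $\gamma$. A state at distance at
  most $\e/2$ from $x^*$ is an $\e$-equilibrium.
\end{lemma}

\begin{proof}
  Differentiating $\log F_u(\alpha,x)=\log F_v(\beta,1-x)$ gives
  \[
    \Big(\lambda_u+\lambda_v\frac{x}{1-x}\Big)\,d\log x
    =\mu_u\,d\log\alpha-\mu_v\,d\log\beta\enspace,
  \]
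  where the term of a leaf is absent. Outside wealths are sums of
  shares, so between two states at distance $D$ their logarithms differ
  by at most $D$. We integrate along the segment between the two points
  $(\log\alpha,\log\beta)$. This shows that the logarithms of the
  renegotiated shares differ by at most $\gamma D$. By Banach's theorem
  there is a unique equilibrium $x^*$.

  If the current distance to $x^*$ is $D$, renegotiating an edge brings
  both of its shares within distance $\gamma D$ of their equilibrium
  values. So the distance never grows, and after a round it is at most
  $\gamma D$. The last claim follows from the triangle inequality and
  $|s-t|\le|\log s-\log t|$ for $s,t\in(0,1]$.
\end{proof}

To compute the elasticities, let $W=\alpha+x$, and let $\avg{f}$ be the
average of a function $f$ over $[\alpha,W]$ with weight $U'$. Since
$U''=-AU'$ and $(wU')'=(1-R)U'$, we have
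\[
  \frac{U'(\alpha)-U'(W)}{P}=\avg{A}
  \qquad\text{and}\qquad
  \frac{WU'(W)-\alpha U'(\alpha)}{P}=1-\avg{R}\enspace.
\]
Note that $\lambda-\mu$ is the elasticity of $F$ when $\alpha$ and $x$
are scaled together. Hence,
\begin{align}
  \text{PBS:}\qquad &\mu=\alpha\avg{A}, &
  \lambda-\mu&=1-\avg{R}, \label{eq:elP}\\
  \text{NBS:}\qquad &\mu=\alpha\big(\avg{A}-A(W)\big), &
  \lambda-\mu&=1-\avg{R}+R(W). \label{eq:elN}
\end{align}
The formulas for $\lambda-\mu$ also hold for leaves, because
$wU'(w)\le U(w)-U(0)\to0$ as $w\to0$.

\subsection{Nash Bargaining}

For the NBS we adopt Arrow's hypotheses~\cite{Arrow71} that absolute
risk aversion falls and relative risk aversion rises with wealth.
Players may have different utility functions.

\begin{theorem}
  \label{thm:nash}
  Let $r<2$, and suppose that for every player $A$ is nonincreasing,
  $R$ is nondecreasing, and $R\le r$. Then every graph has a unique
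  equilibrium under the NBS, and each round multiplies the distance to
  it by at most $2r/(2+r)$. For a fixed finite set of such functions,
  $O(\log(1/\e))$ rounds lead from the equal split to an
  $\e$-equilibrium.
\end{theorem}

\begin{proof}
  By~\eqref{eq:elN}, the monotonicity of $A$ and $R$ gives $\mu\ge0$
  and $\lambda\ge1+\mu$. To bound $\mu$ from above, let $\alpha>0$. For
  $w\le W$ we have
  \[
    A(w)-A(W)\le R(W)\Big(\frac1w-\frac1W\Big)
    \le r\Big(\frac1w-\frac1W\Big)\enspace.
  \]
  As $R\le2$, the function $w^2U'(w)$ is nondecreasing. By Chebyshev's
  integral inequality, the average of the decreasing function $1/w$ can
  only grow if we replace the weight $U'(w)$ by $w^{-2}$. This shows
  $\avg{1/w}\le\frac12(1/\alpha+1/W)$, and thus
  $\mu\le\frac r2(1-\alpha/W)\le r/2$. The ratio in
  Lemma~\ref{lem:contraction} is therefore at most
  \[
    \frac{\mu_u+r/2}{1+\mu_u}\le\frac{2r}{2+r}\enspace.
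  \]

  It remains to bound the initial distance. A renegotiated share $x$
  satisfies
  $N_u(0,x)\ge N_u(\alpha,x)=N_v(\beta,1-x)\ge1-x$. So all equilibrium
  shares are bounded below by a positive constant that depends only on
  the utility functions, and the equal split is at distance $O(1)$ from
  the equilibrium.
\end{proof}

The theorem applies to $w^p$ for $0<p\le1$, where $R=1-p$, and to
$\log(1+w)$, where $R=w/(1+w)$.

\subsection{Proportional Bargaining}

The PBS reacts more strongly to wealth, and we need a smaller bound on
$R$. It is met by $\sqrt w$.

\begin{theorem}
  \label{thm:prop}
  Suppose that all players have the same utility function, and that
  $R\le1/2$. Then every graph has a unique equilibrium under the PBS,
  and $O(n\log(n/\e))$ rounds lead from the equal split to an
  $\e$-equilibrium.
\end{theorem}

\begin{proof}
  The function $\sqrt w\,U'(w)$ is nondecreasing. Hence, a renegotiated
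  share $x$ satisfies
  \[
    2U'(1)\sqrt x\ \ge\ U(x)-U(0)\ \ge\ P_u\ =\ P_v
    \ \ge\ (1-x)U'(n)\ \ge\ (1-x)\frac{U'(1)}{\sqrt n}\enspace,
  \]
  which implies $x\ge1/(16n)$. By~\eqref{eq:elP} we have
  $0\le\mu\le\avg{R}\le1/2$ and $\mu+1/2\le\lambda\le1$ for every
  player. In particular, $\mu_u+\mu_v\le\lambda_u$. So the ratio in
  Lemma~\ref{lem:contraction} is at most
  \[
    \frac{\lambda_u}{\lambda_u+x/2}\le\frac{1}{1+1/(32n)}\enspace.
  \]
  The equal split is at distance at most $\log(8n)$ from the
  equilibrium, and the bound on the number of rounds follows.
\end{proof}

Logarithmic utility violates this condition, but it admits a convex
potential.

\begin{theorem}
  \label{thm:log}
  If all players have utility $\log(1+w)$, then every graph has a
  unique equilibrium under the PBS. An $\e$-equilibrium can be computed
  in time polynomial in $n$ and $\log(1/\e)$.
\end{theorem}

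\begin{proof}
  The gains on $e=(u,v)$ are equal if and only if
  $x_{u,e}/(1+W_u)=x_{v,e}/(1+W_v)$. This says that the function
  \[
    \Phi(x)=\sum_{u\in V}\Big(\sum_{e\ni u}x_{u,e}\log x_{u,e}
      -(1+W_u)\log(1+W_u)\Big)
  \]
  has derivative 0 with respect to the split of $e$. The second
  derivative of the term of $u$ in direction $h$ is
  \[
    \sum_{e\ni u}\frac{h_e^2}{x_{u,e}}
    -\frac{\big(\sum_{e\ni u}h_e\big)^2}{1+W_u}
    \ \ge\ \frac{1}{1+W_u}\sum_{e\ni u}\frac{h_e^2}{x_{u,e}}
    \ \ge\ \frac1n\sum_{e\ni u}h_e^2
  \]
  by the Cauchy--Schwarz inequality. So $\Phi$ is strongly convex. Its
  minimizer is interior, because $t\log t$ has slope $-\infty$ at 0.
  Hence, the minimizer is the only equilibrium. By strong convexity,
  the ellipsoid method~\cite{GLS88} finds it up to an error of
  $\e/(2n)$ per share within the stated time. The bargaining solution
  is $(1+\alpha)/(2+\alpha+\beta)$, and its partial derivatives are at
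  most $1/4$ in absolute value. Thus, the computed state is an
  $\e$-equilibrium.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclude}

We have shown that approximating a bargaining equilibrium in a general
network is \PPAD-complete. The difficulty can stem from the network
alone, as it persists with identical players and identical deals. For
square-root and logarithmic utility, in contrast, every network has a
unique equilibrium that is easy to approximate.

Several questions remain. Our constant $\e$ is small, and we have not
tried to optimize it. For identical players we do not know whether
maximum degree 3 already suffices for hardness. Most importantly, our
hard utility functions are extremely risk averse at some levels of
wealth, while our algorithms need a small bound on risk aversion. It
would be interesting to locate the transition. A first case to examine
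is the PBS for $w^p$ with $p<1/2$.

\end{document}
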